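\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\qed}{\hfill\rule{.07in}{.1in}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Central limit theorems for the minimum weight triangulation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a planar convex body of area one and let $W_n$ be the least total edge length of a triangulation of $n$ independent uniform points of $K$. We determine the bodies for which $W_n$ satisfies a central limit theorem (CLT). If $K$ is strictly convex then $W_n-EW_n\to N(0,\sigma^2)$ in distribution and $\Var W_n\to\sigma^2$, where $\sigma>0$ does not depend on $K$. If the boundary of $K$ contains a segment, for instance if $K$ is the unit square, then $W_n-EW_n$ remains bounded in every $L^p$, $p<\infty$, but each of its limit laws has a right tail at least $\exp(-Ct\log t)$. Thus the CLT holds if and only if $K$ is strictly convex. No stabilization property of the optimal triangulation is used.
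\end{abstract}

\section{Introduction}

A minimum weight triangulation (MWT) of a finite planar set is a triangulation of least total edge length. Computing one is NP-hard~\cite{MR}. Let $W_n$ be the length of the MWT of $n$ independent uniform points in a convex body $K$ of area one. Laws of large numbers on the scale $\sqrt n$, for several versions of this functional, were obtained by Steele~\cite{Steele82}, Golin~\cite{Golin} and Yukich~\cite{Yukich99}. In this paper we study the fluctuations of $W_n$, for which, to our knowledge, no limit theorem was available.

The question is an instance of the central limit problem for Euclidean optimization functionals; see~\cite{Steele97,Yukich98} for background. Avram and Bertsimas~\cite{AB} proved a CLT for the Delaunay triangulation, which is defined by a local rule. Alexander~\cite{Alexander} and Kesten and Lee~\cite{KL} treated the minimal spanning tree, and Penrose and Yukich~\cite{PY} gave a general martingale theorem. That theorem requires stabilization: the cost of adding a point must be determined by the sample within a finite random distance. This is not known for the MWT. The recent CLT of Mordant~\cite{Mordant} for the random assignment problem concerns a model without spatial structure.

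Our answer depends on the shape of $K$. Theorem~\ref{CLT} gives the CLT, with a positive limiting variance, in every strictly convex body. Theorem~\ref{flat} shows that in every other convex body no centering and scaling of $W_n$ has a standard normal limit. In particular the CLT fails in the usual setting of the unit square. The cause is that a few points near a flat side can force many edges of macroscopic length. Non-normal boundary contributions were found earlier for the perimeter of a random convex hull~\cite{BH} and for the minimal directed spanning tree~\cite{PW}.

In place of stabilization we use an idea of Aizenman and Wehr~\cite{AW} from the theory of disordered spin systems. In the plane, a quantity bounded by a multiple of the perimeter of a box cannot have Gaussian fluctuations of the order of the square root of its area. Dario, Harel and Peled~\cite{DHP} gave a multiscale form of their argument. The version needed here, for arbitrary functions of independent variables, is proved in full. Our only input on optimal triangulations is the diamond property of Das and Joseph~\cite{DJ}.

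Section 2 contains the notation, the moment estimates and a cutting lemma. Section 3 treats strictly convex bodies and Section 4 treats bodies with a flat side. Section 5 lists some remaining questions. The Aizenman--Wehr argument is in the Appendix.

\section{The setup.}

All configurations $\xi\subset\R^2$ that we triangulate are finite and have no three points on a line. A triangulation of $\xi$ is a maximal family of non-crossing segments with endpoints in $\xi$, so every non-crossing family extends to one. Its triangles tile $\conv\xi$ and are {\em empty}, meaning that their interiors contain no point of $\xi$. Let $F(\xi)$ be the least total length of a triangulation; ties are broken by a fixed rule.

We write $|pq|$ for length, $|A|$ for area and $U(x,R)$ for the disc of radius $R$ about $x$. Let $\Delta^\pm(p,q)$ be the two isosceles triangles with base $pq$ and base angles $\pi/8$. Each has diameter $|pq|$ and contains a disc of radius $|pq|/11$. We call $pq$ {\em admissible} if at least one of them is empty.

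\begin{thm}[Diamond property~\cite{DJ}, see also~\cite{DMS}]\label{diamond}
Every edge of a minimum weight triangulation is admissible.
\end{thm}

We work in $K_n=\sqrt n\,K$, which has area $n$, with $n$ large. A {\em sample} is either a Poisson process of intensity one on $K_n$, or a set of $m$ independent uniform points of $K_n$ with $n/2\le m\le 2n$. In the second case we write $L_m=F(\xi)$, so that $W_n$ has the law of $L_n/\sqrt n$. Positive constants $C,c$ may change from line to line and never depend on $n$.

For a sample $\xi$, a fixed $l$, a function $g\ge0$ and sets $A(y)$ indexed by $y\in K_n^l$,
\begin{equation}\label{mecke}
E\sum_{y}g(y)\,1_{\{A(y)\cap\xi=\emptyset\}}\le 2^l\int_{K_n^l}g(y)\,e^{-|A(y)\cap K_n|/4}\,dy .
\end{equation}
The sum is over $l$-tuples of distinct points of $\xi$. This follows from the Mecke formula~\cite[Chapter 4]{LP} in the Poisson case, and from $(1-t/n)^{m-l}\le e^{-t/4}$ in the other.

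Let $d(x)=\dist(x,\partial K_n)$ be the {\em depth} of $x\in K_n$. For $1\le s\le\operatorname{diam}K_n$, let $h(s)$ be the least depth of the midpoint of a segment in $K_n$ of length at least $s$, and put
\[
\theta_s(x)=s\min\{s,\ d(x)+h(s)\}.
\]
If $w$ is the midpoint of $pq\subset K_n$, then $\Delta^\pm(p,q)\cap K_n$ contains a triangle with base $pq$ and height $\min\{|pq|/5,d(w)\}$. Since $d$ is concave, $d\le 2d(w)$ on $pq$. Hence
\begin{equation}\label{area}
|\Delta^\pm(p,q)\cap K_n|\ge c\,\theta_s(y)\qquad\text{if }|pq|\ge s\text{ and }y\in pq .
\end{equation}
The convex set $K_n\cap U(x,2s)$ has perimeter at most $4\pi s$, so its points of depth at most $t$ occupy an area at most $4\pi st$. This gives the first of the following bounds. The second is immediate for any line $\Lambda$:
\begin{equation}\label{integrals}
\int_{K_n\cap U(x,2s)}e^{-c\theta_s(p)}\,dp\le C,\qquad
\int_{U(x,2s)}e^{-cs\dist(q,\Lambda)}\,dq\le C .
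\end{equation}
Sums over $s$ always run over the powers of two between $1$ and $\operatorname{diam}K_n$.

The CLT is proved as follows. We show that the effect on $F$ of resampling a square of side $\ell$ depends on the outside configuration only up to an error $A\ell$. Proposition~\ref{AW} improves this error to $o(\ell)$. It follows that $F$ is close in $L^2$ to a sum of independent variables attached to large squares.

\subsection{Adding and deleting a point}

Put $D_xF=F(\xi\cup\{x\})-F(\xi)$. Let $\rho(x)$ be the diameter of the triangle of the MWT of $\xi$ that contains $x$, with $\rho(x)=0$ if $x\notin\conv\xi$. Let $Y_s(x)$ be the number of pairs $(p,q)$ of points of $\xi$ such that
\[
s\le|xp|<2s,\quad xp\text{ is admissible},\quad |xq|\le|xp|,\quad\text{the triangle }xpq\text{ is empty}.
\]
We allow $q=p$. Finally let $Y_0(x)$ be the square of the number of points of $\xi$ in $U(x,1)$.

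\begin{lemma}\label{surgery}
(I) Let $T$ be the MWT of $\xi\cup\{x\}$. Delete $x$ with its edges and extend the rest to a triangulation of $\xi$. Then every new edge $pq$ joins two neighbours of $x$ in $T$, and the triangle $xpq$ is empty.\\
(II) $|D_xF|\le 3\rho(x)+2Y_0(x)+4\sum_s sY_s(x)$.
\end{lemma}

\pf (I) A new edge cannot enter a triangle of $T$ whose three sides remain. It therefore lies in the union $S$ of the triangles at $x$, and its endpoints are neighbours of $x$. As $S$ is star-shaped about $x$, it contains $xpq$. The only points of $\xi$ in $S$ are the neighbours of $x$, and the ray from $x$ through a neighbour leaves $S$ at that neighbour. So $xpq$ is empty.

(II) Label each new edge in (I) so that $|xq|\le|xp|$. Then $|pq|\le2|xp|$, and $xp$ is admissible by Theorem~\ref{diamond}. This bounds $-D_xF$.

If $x\in\conv\xi$, joining $x$ to the vertices of its triangle gives $D_xF\le3\rho(x)$. Otherwise we obtain a triangulation by joining $x$ to each $p\in\xi$ for which $xp$ meets $\conv\xi$ only at $p$. Some line through such a $p$ separates $x$ from $\xi$, and one of $\Delta^\pm(x,p)$ lies on the side of $x$. Hence $xp$ is admissible and $D_xF\le Y_0(x)+2\sum_ssY_s(x)$.
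\qed

\subsection{Some lemmas on moments}

\begin{lemma}\label{influence}
For each integer $\kappa\ge1$ there are $C,c$ such that, for every sample and every $x\in K_n$,
\[
\|Y_s(x)\|_\kappa\le Ce^{-c\theta_s(x)},\qquad
\|D_xF\|_\kappa\le C\sum_s s\,e^{-c\theta_s(x)} .
\]
In particular $\|D_xF\|_\kappa\le C$ when $d(x)\ge1$.
\end{lemma}

\pf Expand $Y_s(x)^\kappa$ as a sum over $(p_1,q_1),\dots,(p_\kappa,q_\kappa)$. Fix the pattern of coincidences among these points, and fix for each $i$ which of $\Delta^\pm(x,p_i)$ is empty. There are boundedly many such choices. The union of the $2\kappa$ empty sets has area at least the average of their areas. By~(\ref{area}), its area in $K_n$ is thus at least
\[
c\Big(\theta_s(x)+\sum_i\theta_s(p_i)+\sum_i s\dist(q_i,\Lambda_i)\Big),
\]
where $\Lambda_i$ is the line through $x$ and $p_i$. Apply~(\ref{mecke}). Integrate first the points that are not among the $p_i$, and then the others, using~(\ref{integrals}). This proves the first bound.

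Next suppose that $x$ lies in a triangle $pqz$ of the MWT whose longest side $pq$ has length at least $s$. Let $t$ be the distance from $z$ to the line through $p$ and $q$. Then $x$ is within distance $t$ of a point $y\in pq$, so $\theta_s(x)\le\theta_s(y)+st$. The triangle $pqz$ and one of $\Delta^\pm(p,q)$ are empty, and their union has area in $K_n$ at least
\begin{equation}\label{triangle}
c\big(\theta_s(x)+\theta_s(p)+\theta_s(q)+st\big).
\end{equation}
By~(\ref{mecke}) and~(\ref{integrals}), $P(s\le\rho(x)<2s)\le Ce^{-c\theta_s(x)}$. The second bound now follows from Lemma~\ref{surgery}, the bounded contributions being absorbed in the term $s=1$.
\qed

\begin{lemma}\label{boundary}
(I) For $\kappa\ge2$ and $j\in\{2,\kappa\}$ we have $\int_{K_n}\|D_xF\|_\kappa^j\,dx\le Cn^{j/2}$.\\
(II) If $K$ is strictly convex then $\int_{\{d\le 2n^{1/4}\}}\|D_xF\|_2^2\,dx=o(n)$.
\end{lemma}

\pf We have $e^{-c\theta_s(x)}\le e^{-cs^2}+e^{-csh(s)}e^{-csd(x)}$ and $|\{d\le t\}|\le Ct\sqrt n$. For $V\subset K_n$, Minkowski's inequality gives
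\[
\Big(\int_V\|D_xF\|_\kappa^j\,dx\Big)^{1/j}\le C|V|^{1/j}+C\sum_s s\,(\sqrt n/s)^{1/j}e^{-csh(s)} .
\]
The terms with $s\le\delta\sqrt n$ add up to at most $C\delta^{1-1/j}\sqrt n$. Taking $\delta=\operatorname{diam}K$ proves (I). If $K$ is strictly convex, compactness gives $h(s)\ge c(\delta)\sqrt n$ for $s\ge\delta\sqrt n$, so the sum of the remaining terms tends to zero. As $\delta>0$ is arbitrary, (II) follows.
\qed

\begin{lemma}\label{moments}
For every convex body $K$, every integer $\kappa\ge2$ and $2n/3\le m<2n$,
\[
\|L_m-EL_m\|_\kappa\le C_\kappa\sqrt n,\qquad E|L_{m+1}-L_m|\le C,
\]
where the samples are initial segments of one independent sequence $X_1,X_2,\dots$
\end{lemma}

\pf The second quantity equals $n^{-1}\int E|D_xF|\,dx$, which is bounded by Lemma~\ref{boundary}. For the first, let $E_i$ be conditional expectation given $X_1,\dots,X_i$. Let $V_i(x)$ be the cost of adding $x$ to the points $X_j$, $j\le m$, $j\ne i$. The martingale differences of $L_m$ are $\psi_i=(E_i-E_{i-1})V_i(X_i)$. Therefore
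\[
E_{i-1}\psi_i^2\le\frac1n\int E_{i-1}V_i(x)^2\,dx,\qquad
E|\psi_i|^\kappa\le\frac{2^\kappa}n\int E|V_i(x)|^\kappa\,dx .
\]
Lemma~\ref{boundary} yields $\|\sum_iE_{i-1}\psi_i^2\|_{\kappa/2}\le Cn$ and $\sum_iE|\psi_i|^\kappa\le Cn^{\kappa/2}$. We conclude by Rosenthal's inequality~\cite[Theorem 2.12]{HH}, which states that $E|\sum\psi_i|^\kappa\le C E(\sum E_{i-1}\psi_i^2)^{\kappa/2}+C\sum E|\psi_i|^\kappa$.
\qed

A {\em cell} is a square $z+[0,1)^2$ with $z\in\Z^2$.

\begin{lemma}\label{cell}
If $\omega$ is a Poisson sample and all points of a cell $B$ have depth at least one, then $\|F(\omega)-F(\omega\setminus B)\|_4\le C$.
\end{lemma}

\pf Write $\omega\cap B=\{x_1,\dots,x_\nu\}$, where the $x_i$ are independent and uniform in $B$ and $\nu$ is Poisson with mean one. Let $V_i$ be the cost of adding $x_i$ to $(\omega\setminus B)\cup\{x_1,\dots,x_{i-1}\}$. Since $P(\nu\ge i)\le2P(\nu=i-1)$,
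\[
E\sum_{i\le\nu}V_i^8\le2\int_BE(D_xF)^8\,dx\le C .
\]
Now use $(\sum_{i\le\nu}V_i)^4\le\nu^3\sum_{i\le\nu}V_i^4\le\nu^7+\sum_{i\le\nu}V_i^8$.
\qed

\subsection{The cutting lemma}

A set is {\em deep} in a translate of $K_n$ if all its points lie in that translate at depth at least $n^{1/4}$. Fix an integer $N$ and let $Q=[0,N)^2$. Let $\Omega$ and $\Omega'$ be translates of $K_n$ and $K'_{n'}$ in which $Q$ is deep. Here $K'$ is a second convex body of area one, possibly $K$ itself. Take independent Poisson processes $\Pi_1,\Pi_2,\Pi_3$ of intensity one on $\R^2$, and put
\begin{equation}\label{H}
\omega=\Pi_1\cap\Omega,\qquad
\omega'=(\Pi_1\cap Q)\cup\big(\Pi_2\cap(\Omega'\setminus Q)\big),\qquad
H=F(\omega)-F(\omega').
\end{equation}
For $B\subset Q$, a superscript $B$ indicates that $\Pi_1\cap B$ has been replaced by $\Pi_3\cap B$.

\begin{lemma}\label{cut}
There are a constant $A$ and a function $\eps(\ell)\to0$, both independent of $N$, with the following property. If $n,n'\ge n_0(N,K,K')$, then for every square $B\subset Q$ of side $\ell$ that is a union of cells,
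\[
P(|H-H^B|>A\ell)\le\eps(\ell).
\]
\end{lemma}

\pf We exchange parts of two triangulations along a curve near $\partial B$ and fill the gap between them. The curve is a sawtooth, so that long edges are unlikely to fit in the gap.

\smallskip
{\em (i) Two stationary fields.} Let $r(x)$ be the supremum of those $s\ge1$ for which $U(x,2s)$ contains an open disc of radius $s/100$ disjoint from one of the $\Pi_i$. Put $r(x)=1$ if there is no such $s$. A union bound over grids of discs gives, for $s>1$,
\begin{equation}\label{rtail}
P\Big(\sup_{U(y,R)}r\ge s\Big)\le C(1+R)^2e^{-cs^2}.
\end{equation}
Fix $a>10$ so large that this is at most $1/2$ for $R=200a+2$ and $s=a/10$. Call a segment {\em thin} if each of its subsegments of length $200a$ contains a point where $r\ge a/10$. Let $t(x)$ be the supremum of the lengths of thin segments with endpoint $x$.

The supremum of $t$ over a cell has moments of all orders. To see this, let $u$ be large. Outside an event of probability $Cu^2e^{-cu}$, we have $r\le\sqrt u$ within distance $2u$ of the cell. There $r$ equals the field defined using only $s\le\sqrt u$, whose value at $x$ is determined by the processes in $U(x,2\sqrt u)$. A thin segment of length $u$ starting in the cell is within distance $2$ of one of $Cu^2$ segments with lattice endpoints. On each of these choose at least $\sqrt u/10$ points spaced $5\sqrt u$ apart. The truncated field must reach $a/10$ within distance $200a+2$ of every chosen point, and these events are independent. So the probability of a thin segment of length $u$ starting in the cell is at most $Cu^2(e^{-cu}+2^{-\sqrt u/10})$.

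Let $\Pi=\Pi_1\cup\Pi_2\cup\Pi_3$ and define
\[
Z_B=\sum_{p\in\Pi}\big(r(p)+t(p)\big)\,1_{\{\dist(p,\partial B)\le2a+r(p)\}} .
\]
For $z\in\Z^2$ let $V_z=2a+2+\sum_p(r(p)+t(p))$, the sum being over the points of $\Pi$ in the cell at $z$. Put $V_y^*=\sum_zV_z1_{\{|z-y|\le V_z\}}$. Then $EV_0^*\le CEV_0^3<\infty$ and
\[
Z_B\le\sum_{y\in\Z^2\cap\partial B}V_y^* .
\]
The field $V^*$ is a translation covariant function of independent identically distributed cells, so it is ergodic under each coordinate shift. The ergodic theorem along the four sides of $B$ shows that
\begin{equation}\label{LLN}
P(Z_B>5\ell\,EV_0^*)\to0\quad\text{as }\ell\to\infty,\text{ uniformly in the position of }B .
\end{equation}

{\em (ii) A good event.} Let $Q^+$ be the closed $2a$-neighbourhood of $Q$. Let $\mathcal G$ be the event that the following hold for each of $\omega,\omega',\omega^B,\omega'^B$, with $n'$ in place of $n$ for the primed samples:
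\begin{itemize}
\item the convex hull of the points outside $Q$ contains $Q^+$;
\item every triangle of the MWT that meets $Q^+$ has diameter at most $n^{1/8}$.
\end{itemize}
The first has probability tending to one because $Q$ is deep. By~(\ref{triangle}) and~(\ref{mecke}), the second fails with probability at most $Cn^3\exp(-cn^{1/4})$. Choose $n_0$ so large that $P(\mathcal G^c)\le1/N$.

On $\mathcal G$, for each of the four MWTs,
\begin{equation}\label{diam}
\text{a triangle that meets $Q^+$ and contains $x$ has diameter at most }r(x).
\end{equation}
Indeed, suppose its diameter is $s\ge1$. Theorem~\ref{diamond} provides an empty disc of radius $s/11$ in $U(x,2s)$, and this disc lies inside the domain. The eight lines carrying the sides of $B$ and $Q$ cut the axis-parallel square inscribed in the disc into rectangles. One of these contains a disc of radius $s/100$, and there the sample coincides with a single $\Pi_i$.

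\smallskip
{\em (iii) The sawtooth.} Tile the plane by closed squares of side $a$ whose sides make the angle $\pi/4$ with the axes. Let $D_{\rm in}$ be the union of the tiles contained in $\overline B$, and $D_{\rm out}$ the union of the tiles disjoint from $\overline B$. A point that is interior to neither set is within distance $\sqrt2\,a$ of $\partial B$. If $D$ is either set, then
\begin{equation}\label{saw}
\text{every segment of length $200a$ has a point $x$ with }\dist(x,\partial D)\ge a/10 .
\end{equation}
Otherwise the segment lies in four axis-parallel strips of width $4a$. One strip contains a piece of length $50a$, which makes an angle less than $\pi/24$ with an axis. This piece crosses at least $29$ lines of each of the two families that form the tiling. Less than a quarter of it is within distance $a/10$ of each family. Since $\partial D$ is contained in these lines, we have a contradiction.

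\smallskip
{\em (iv) The exchange.} Assume $\mathcal G$ holds. Let $F_D(\xi)$ be the total length of the edges of the MWT of $\xi$ that lie in the interior of $D$. If $D=D_{\rm in}$, let $\{\xi,\zeta\}$ be $\{\omega,\omega'\}$ or $\{\omega^B,\omega'^B\}$. If $D=D_{\rm out}$, let it be $\{\omega,\omega^B\}$ or $\{\omega',\omega'^B\}$. In each case $\xi\cap D=\zeta\cap D$ and $D\cap\conv\xi=D\cap\conv\zeta$.

Keep the triangles of the MWT of $\xi$ that lie in the interior of $D$, and the triangles of the MWT of $\zeta$ that are disjoint from $D$. All of them have vertices in $\zeta$ and are empty for $\zeta$. Their sides do not cross, so they extend to a triangulation of $\zeta$. By the minimality of $F(\zeta)$, the difference $F_D(\zeta)-F_D(\xi)$ is at most the total length of the new edges.

Let $x$ be an interior point of a new edge. It lies in no kept triangle. If $x\in D$, it lies in a discarded triangle of $\xi$. If $x\notin D$, it lies in a discarded triangle of $\zeta$. In both cases that triangle meets $\partial D$. As the triangles are closed, the endpoints of the edge also lie in triangles meeting $\partial D$. By~(\ref{diam}), $r\ge\dist(\cdot,\partial D)$ along the whole edge, and by~(\ref{saw}) the edge is thin. Each endpoint $p$ is therefore counted in $Z_B$, and the edge has length at most $t(p)$. A planar graph can be oriented with all out-degrees at most five, so the new edges have total length at most $5Z_B$. By symmetry,
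\[
|F_D(\xi)-F_D(\zeta)|\le5Z_B .
\]
An MWT edge counted in neither $F_{D_{\rm in}}$ nor $F_{D_{\rm out}}$ passes within $2a$ of $\partial B$. By~(\ref{diam}) its length is at most $r(p)$ for either endpoint $p$. Such edges also have total length at most $5Z_B$ in each of the four MWTs. Consequently, on $\mathcal G$,
\[
|H-H^B|=|F(\omega)-F(\omega')-F(\omega^B)+F(\omega'^B)|\le40Z_B .
\]
The lemma follows from~(\ref{LLN}) and $P(\mathcal G^c)\le1/\ell$.
\qed

\section{Strictly convex bodies.}

\begin{thm}\label{CLT}
There is a constant $\sigma\in(0,\infty)$ such that, for every strictly convex body $K$ of area one,
\[
\Var W_n\to\sigma^2\qquad\text{and}\qquad W_n-EW_n\to N(0,\sigma^2)
\]
in distribution.
\end{thm}

\pf We begin with a Poisson sample $\omega$ on $K_n$, where $n$ may be any large real number. Write $F=F(\omega)$ and let $\nu$ be the number of points.

\begin{lemma}\label{poisson}
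The limits $\tau^2=\lim n^{-1}\Var F$ and $\mu=\lim n^{-1}\Cov(F,\nu)$ exist and do not depend on the strictly convex body $K$. The vector $n^{-1/2}(F-EF,\nu-n)$ converges in distribution to a centred Gaussian vector $(Z_1,Z_2)$ with variances $\tau^2$ and $1$ and covariance $\mu$.
\end{lemma}

\pf Fix $\eta>0$. By Lemmas~\ref{cell} and~\ref{cut}, Proposition~\ref{AW} applies to the variable $H$ of~(\ref{H}). Thus there is $N$ such that $\|H-E^QH\|_2^2\le\eta N^2$ for all large $n,n'$ and all deep positions of $Q$. Here $E^Q$ integrates out the points in $Q$.

Put $g_Q=E[F(\omega)\mid\omega\cap Q]-EF(\omega)$, and define $g'_Q$ in the same way from $\omega'$. Given $\omega\cap Q$, the variable $F(\omega)-E^QF(\omega)-g_Q$ and its primed counterpart are independent and centred. By orthogonality,
\begin{equation}\label{local}
\|F-E^QF-g_Q\|_2^2+\|g_Q-g'_Q\|_2^2\le\eta N^2 .
\end{equation}
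Fix the primed system once and for all. Then $g'_Q$ is a fixed centred square integrable function $g$ of the configuration in a square of side $N$.

Tile the plane by translates $Q$ of $[0,N)^2$, and let $\mathcal Q$ be the set of tiles that are deep in $K_n$. By translation,~(\ref{local}) holds for each of them. The Efron--Stein inequality applied to $F-\sum_{\mathcal Q}g_Q$ gives
\[
\Big\|F-EF-\sum_{Q\in\mathcal Q}g_Q\Big\|_2^2\le\sum_{Q\in\mathcal Q}\|F-E^QF-g_Q\|_2^2+\sum_{Q\notin\mathcal Q}\|F-E^QF\|_2^2 .
\]
The first sum is at most $\eta n$. The Poincar\'e inequality for Poisson processes~\cite[Theorem 18.7]{LP} gives $\|F-E^QF\|_2^2\le\int_{Q\cap K_n}\|D_xF\|_2^2\,dx$. So the second sum is $o(n)$ by Lemma~\ref{boundary}(II).

Let $S_n$ be the sum of the translates of $g$ over $\mathcal Q$. Using~(\ref{local}) again and the independence of different tiles, we get
\begin{equation}\label{approx}
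\limsup_{n\to\infty}n^{-1/2}\|F-EF-S_n\|_2\le2\sqrt\eta .
\end{equation}
The deep tiles cover an area $n-o(n)$, and the terms of $S_n$ are independent and identically distributed. Hence $n^{-1/2}(S_n,\nu-n)$ has a Gaussian limit and its covariance matrix converges. The limit depends only on $g$, and the same $g$ serves for every $K$. Since $\eta$ is arbitrary,~(\ref{approx}) proves the lemma.
\qed

\begin{lemma}\label{positive}
$\sigma^2:=\tau^2-\mu^2>0$.
\end{lemma}

\pf We first check that $\mu>0$. The function $f(n)=n^{-1/2}EF$ is the mean length of the MWT of a Poisson process of intensity $n$ on $K$. Differentiating the Poisson weights gives $f'(n)=n^{-3/2}\Cov(F,\nu)$, so $f(n)=(2\mu+o(1))\sqrt n$. On the other hand, $F$ is at least half the sum of the nearest neighbour distances, so $EF\ge cn$. Thus $\mu>0$.

Suppose $\sigma=0$. Then $G=F-\mu\nu$ has variance $o(n)$. The variables $E[G\mid\omega\cap B]-EG$ are orthogonal for distinct cells $B$. We can therefore choose a deep cell $B=B_n$ for which this variable, call it $g_n$, tends to zero in $L^2$. By the Mecke formula,
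\begin{equation}\label{constant}
\int_BE\,\big|E[D_xF\mid\omega\cap B]-\mu\big|\,dx=\int_BE|D_xg_n|\,dx
\le E\big[|g_n|\,(\#(\omega\cap B)+1)\big]\to0 .
\end{equation}

Let $o$ be the centre of $B$ and let $0<\delta<1/100$. With a positive probability that does not depend on $n$, every open disc of radius $\delta$ in $B$ contains a point of $\omega$. Assume this event holds. Suppose an MWT edge $pq$ meets $U(o,1/4)$ at a point $y$. By contracting $\Delta^\pm(p,q)$ towards $y$, we see that each of them contains a disc in $B$ of radius $\min\{|pq|,1/4\}/11$. Theorem~\ref{diamond} gives $|pq|\le11\delta$.

Any $x\in U(o,1/8)$ lies in a triangle of the MWT. This triangle is empty, so one of its sides meets $U(x,\delta)$. That side has length at most $11\delta$, and hence all three sides meet $U(o,1/4)$. Therefore $D_xF\le3\rho(x)\le33\delta$. Now~(\ref{constant}) implies $\mu\le33\delta$. For small $\delta$ this is a contradiction.
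\qed

It remains to fix the number of points. Realize $F$ as $L_\nu$, with $\nu$ independent of $X_1,X_2,\dots$ Condition on the event $n\le\nu\le n+\delta\sqrt n$. By Lemma~\ref{moments}, the conditional mean of $|F-L_n|$ is at most $C\delta\sqrt n$, while the law of $L_n$ is unchanged. By Lemma~\ref{poisson}, the conditional law of $n^{-1/2}(F-EF)$ tends to the law of $Z_1$ given $0\le Z_2\le\delta$. As $\delta\to0$ the latter tends to $N(0,\sigma^2)$. Hence $n^{-1/2}(L_n-EF)\to N(0,\sigma^2)$ in distribution.

Since $n^{-1/2}(L_n-EL_n)$ is bounded in $L^4$, tightness shows that $n^{-1/2}(EL_n-EF)$ is bounded. So $n^{-1/2}(L_n-EF)$ is bounded in $L^4$, and its mean and variance converge to $0$ and $\sigma^2$. This completes the proof of Theorem~\ref{CLT}.
\qed

\section{Bodies with a flat side.}

\begin{thm}\label{flat}
Let $K$ be a convex body of area one whose boundary contains a segment. Then $W_n-EW_n$ is bounded in $L^p$ for every $p<\infty$, and there is $C$ such that for all large $t$
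\begin{equation}\label{tail}
\liminf_{n\to\infty}P(W_n-EW_n\ge t)\ge e^{-Ct\log t}.
\end{equation}
Consequently there are no constants $a_n>0$ and $b_n$ for which $(W_n-b_n)/a_n\to N(0,1)$ in distribution.
\end{thm}

\pf The moment bounds are given by Lemma~\ref{moments}. They make $W_n-EW_n$ tight, and~(\ref{tail}) shows that no subsequential limit is normal or degenerate. The last assertion then follows from the convergence of types theorem. We prove~(\ref{tail}).

\smallskip
{\em (i) A convex chain near the boundary.} Choose coordinates in which $K$ lies in the upper half-plane and meets the horizontal axis exactly in $[0,\lambda]\times\{0\}$, with $\lambda>0$. Let $R=\operatorname{diam}K$. We label the point $(u\sqrt n,v/\sqrt n)$ by $(u,v)$. This change of variables preserves areas, lines and orientation. Lengths and angles always refer to the original coordinates.

Fix a large integer $k$ and put $\eps=k^{-4}$. We then let $n\to\infty$. Constants $C,c$ do not depend on $k$. In the $(u,v)$ plane take $k+2$ axis-parallel squares of side $\eps^3$, centred at
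\[
\big(\eps(1+j/k),\ \eps^2(1+j/k)^2\big),\quad 0\le j\le k,\qquad\text{and}\qquad(\lambda/2,\ \eps^2/2).
\]
For large $n$ they lie in the strip $\Sigma=K_n\cap\{v<1\}$, whose area is at most $2R$. Let $\mathcal E$ be the event that the sample of $n$ points has exactly one point in each square and no other point in $\Sigma$. Then
\begin{equation}\label{cost}
P(\mathcal E)\ge c\,\eps^{6(k+2)} .
\end{equation}

From now on we condition on $\mathcal E$. Call the points in the squares $p_0,\dots,p_k$ and $b$, and let $\xi$ consist of the other points. Then $\xi$ is independent of $p_0,\dots,p_k,b$. It is a sample of $n-k-2$ points conditioned to avoid $\Sigma$, an event of probability at least $c$. The expectation bounds of Section 2 therefore hold for $\xi$ up to a constant factor.

In the $(u,v)$ plane, the slope of $p_jp_{j+1}$ is $\eps(2+(2j+1)/k)+O(k\eps^2)$. So the $p_j$ form an increasing, strictly convex chain with slopes less than $5\eps$. The point $b$ lies below and to the right of all of them. Put
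\[
\xi_j=\xi\cup\{p_j,\dots,p_k,b\},
\]
and let $T_j$ be its MWT.

\smallskip
{\em (ii) A forced triangle.} Let $j<k$. The line through $p_j$ and $b$ has negative slope $O(\eps^2)$ in the $(u,v)$ plane, and all other points of $\xi_j$ lie above it. Thus $p_jb$ is an edge of the convex hull and belongs to $T_j$.

If $z\in\xi_j\setminus\{p_j,p_{j+1},b\}$, then $p_{j+1}$ is interior to the triangle $p_jbz$. Indeed, as seen from $p_j$, the direction of $p_{j+1}$ lies strictly between those of $b$ and $z$. As seen from $b$, it lies strictly between those of $p_j$ and $z$. For $z$ in the chain this follows from convexity and monotonicity. For $z\in\xi$ it follows from $v\ge1$ and $|u|\le R$, which make the absolute slopes of $p_jz$ and $bz$ at least $1/(4R)$. Hence $p_jp_{j+1}b$ is the only empty triangle with side $p_jb$, and it belongs to $T_j$.

\smallskip
{\em (iii) The other edges at $p_j$ are short.} We claim that, with probability tending to one, for all $j<k$ every neighbour $z\ne b$ of $p_j$ in $T_j$ satisfies
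\begin{equation}\label{short}
|p_jz|\le10\eps\sqrt n .
\end{equation}
This is clear for points of the chain. By~(\ref{mecke}), with probability tending to one, none of the triangles $\Delta^\pm(p_j,z)$, $z\in\xi$, that has area at least $\sqrt n$ in $K_n$ is empty. Assume this, and let $z\in\xi$ violate~(\ref{short}).

Let $\alpha\in(0,\pi)$ be the angle from the positive horizontal direction to $z-p_j$. For some $\delta=\delta(k)\in(0,\eps)$, the body $K_n$ contains the upper half-disc of radius $\delta\sqrt n$ about $p_j$. The compact set $K\cap\{x_1\le-\eps\}$ does not meet the horizontal axis. So there is $\alpha_0=\alpha_0(k)\in(0,\pi/16)$ such that $\alpha\le\pi-\alpha_0$ for all such $z$ and all large $n$.

If $\alpha\ge\alpha_0$, both of $\Delta^\pm(p_j,z)$ meet the half-disc in an area at least $\alpha_0\delta^2n/2$, so neither is empty. If $\alpha<\alpha_0$, this is still true of the upper triangle. The lower one then contains $p_{j+1}$, because $p_{j+1}-p_j$ has angle in $(0,\alpha)$ and length less than $|p_jz|/2$. In either case $p_jz$ is not admissible, which proves the claim.

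\smallskip
{\em (iv) Removing the chain.} Delete $p_j$ from $T_j$ and extend to a triangulation of $\xi_{j+1}$. Let $e_j$ be the total length of the new edges. Since $|p_jb|\ge\lambda\sqrt n/4$,
\begin{equation}\label{step}
F(\xi_j)\ge F(\xi_{j+1})+\lambda\sqrt n/4-e_j .
\end{equation}
By Lemma~\ref{surgery}(I), a new edge $pq$ joins neighbours of $p_j$, and $p_jpq$ is empty. By (ii) neither endpoint is $b$, as $p_{j+1}b$ is already an edge of $T_j$. Label the edge so that $|p_jq|\le|p_jp|$, and work on the event~(\ref{short}).

The new edges with $p\in\xi$ have total length at most
\[
(k+1)\Big(2Y_0(p_j)+4\sum_{s\le10\eps\sqrt n}sY_s(p_j)\Big),
\]
where the $Y_s$ are computed for $\xi$ and the factor $k+1$ allows for $q$ in the chain. By Lemma~\ref{influence} this has mean at most $Ck\eps\sqrt n$.

There are at most $k$ choices of $p$ in the chain. For each, there are at most $k$ choices of $q$ in the chain, and the number of choices of $q\in\xi$ has bounded mean by~(\ref{mecke}) and~(\ref{integrals}). Each of these edges has length at most $C\eps\sqrt n$.

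On the event~(\ref{short}), the sum $\sum_{j<k}e_j$ is therefore bounded by a variable of mean at most $Ck^3\eps\sqrt n=C\sqrt n/k$. Summing~(\ref{step}), we find for large $k$ and then large $n$ that, with conditional probability at least $3/4$,
\begin{equation}\label{gain}
F(\xi_0)\ge F(\xi_k)+k\lambda\sqrt n/5 .
\end{equation}

Finally, $\xi_k$ has the law of a sample of $n-k$ points conditioned to have one point in each of the last two squares and no other point in $\Sigma$. That event has probability at least $c\eps^{12}=ck^{-48}$. Lemma~\ref{moments} with $\kappa=50$ gives
\[
P\big(F(\xi_k)<EL_{n-k}-k\lambda\sqrt n/20\ \big|\ \mathcal E\big)\le Ck^{-2}\le1/4,
\]
and the same lemma gives $|EL_n-EL_{n-k}|\le Ck$. As $F(\xi_0)=L_n$, we conclude from~(\ref{cost}) and~(\ref{gain}) that
\[
\liminf_{n\to\infty}P(W_n-EW_n\ge k\lambda/10)\ge c\,k^{-24(k+2)} .
\]
This is~(\ref{tail}).
\qed

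\section{Discussion.}

Theorems~\ref{CLT} and~\ref{flat} decide the validity of the CLT for every planar convex body. For a polygon we have not proved that $W_n-EW_n$ converges in distribution along the whole sequence. If it does, is the limit the sum of $N(0,\sigma^2)$ and of independent variables attached to the sides? We also give no rate of convergence in Theorem~\ref{CLT}. Finally, the proof controls only the length of the MWT, and it leaves open whether the edges near a typical point stabilize as $n\to\infty$.

\section{Appendix}

\subsection{An Aizenman--Wehr argument.}

Let $Q$ be an $N\times N$ square of sites of $\Z^2$. Let $H\in L^2$ be a function of independent variables $(\omega_z)_{z\in Q}$ and of one further independent variable. For $B\subset Q$, let $E^B$ denote integration over $(\omega_z)_{z\in B}$. Let $H^B$ be obtained from $H$ by replacing these variables with independent copies.

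\begin{prop}\label{AW}
Given $A$, a function $\eps(\ell)\to0$ and $\eta>0$, there is $N$ with the following property. Suppose that

(a) $\|H-H^{\{z\}}\|_4\le A$ for every $z\in Q$;

(b) $P(|H-H^B|>A\ell)\le\eps(\ell)$ for every $\ell$ and every square $B\subset Q$ of side $\ell$.

\noindent Then $\|H-E^QH\|_2^2\le\eta N^2$.
\end{prop}

\pf Here the constants $C$ depend only on $A$. By (a), the martingale differences of $H-E^BH$ have $L^4$ norm at most $A$. The inequalities of Burkholder~\cite[Theorem 2.10]{HH} and Minkowski give
\begin{equation}\label{L4}
\|H-E^BH\|_4\le C(\#B)^{1/2}.
\end{equation}

Take $N=M^{2J}$, where the integers $M,J\ge2$ will be chosen later. Let $\mathcal P_j$ be the partition of $Q$ into squares of side $M^j$. Write the orthogonal Hoeffding decomposition
\[
H=\sum_{S\subset Q}H_S,\qquad H_S=\prod_{z\in S}(I-E^{\{z\}})\,E^{Q\setminus S}H .
\]
If $n_j(S)$ is the number of squares of $\mathcal P_j$ that meet $S$, then
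\[
v_j:=N^{-2}\sum_{B\in\mathcal P_j}\|H-E^BH\|_2^2=N^{-2}\sum_Sn_j(S)\|H_S\|_2^2 .
\]
Thus $A^2\ge v_0\ge v_1\ge\dots\ge v_{2J}$, and we must show that $v_{2J}\le\eta$. Choose $j$ with $J\le j<2J$ and $v_j-v_{j+1}\le A^2/J$. Put $\ell=M^{j+1}$.

Let $B\in\mathcal P_{j+1}$, and let $b$ run over the $M^2$ squares of $\mathcal P_j$ in $B$. Define $G_b$ and $R_B$ by
\[
G_b=E^{B\setminus b}(H-E^bH),\qquad H-E^BH=\sum_bG_b+R_B .
\]
Then $G_b$ is the sum of the $H_S$ with $\emptyset\ne S\cap B\subset b$. The remainder $R_B$ is the sum of the $H_S$ for which $S$ meets at least two of the squares $b$. Each $B$ with this last property contributes at least one to $n_j(S)-n_{j+1}(S)$. Writing $\langle\cdot\rangle$ for the average over $B\in\mathcal P_{j+1}$, we obtain
\begin{equation}\label{remainder}
\big\langle\ell^{-2}\|R_B\|_2^2\big\rangle\le v_j-v_{j+1}\le A^2/J .
\end{equation}

Conditionally on all variables outside $B$, the $G_b$ are independent and centred. By~(\ref{L4}), $\|G_b\|_4\le C\ell/M$. Hence $\sigma_B^2:=\ell^{-2}\sum_bE^BG_b^2$ satisfies $\|\sigma_B^2\|_2\le C$. Moreover
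\[
H-H^B=\sum_b(G_b-G_b^B)+R_B-R_B^B .
\]

Fix a smooth even function $\phi:\R\to[0,1]$ with bounded derivatives that vanishes on $[-A,A]$ and is positive and nondecreasing on $(A,\infty)$. Let $\Phi(t)=E\phi(\sqrt2\,tZ)$, where $Z$ is standard normal. Then $\Phi$ is positive and nondecreasing on $(0,\infty)$. Conditionally on the outside of $B$, replace the variables $(G_b-G_b^B)/\ell$ one at a time by centred Gaussians of the same variance. Taylor's formula gives
\[
\Big|E\phi\Big(\ell^{-1}\sum_b(G_b-G_b^B)\Big)-E\Phi(\sigma_B)\Big|\le C\ell^{-3}\sum_bE|G_b|^3\le C/M .
\]
By (b), $E\phi((H-H^B)/\ell)\le\eps(\ell)$. Since $\phi$ is Lipschitz,~(\ref{remainder}) now yields
\[
\langle E\Phi(\sigma_B)\rangle\le\gamma:=\sup_{l\ge M^J}\eps(l)+\frac CM+\frac C{\sqrt J}.
\]
For any $t>0$ we thus have $\langle P(\sigma_B>t)\rangle\le\gamma/\Phi(t)$. By orthogonality and the Cauchy--Schwarz inequality,
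\[
v_{2J}\le v_{j+1}\le\langle E\sigma_B^2\rangle+\frac{A^2}J\le t^2+C\Big(\frac\gamma{\Phi(t)}\Big)^{1/2}+\frac{A^2}J .
\]
Take $t^2=\eta/2$, and then take $M$ and $J$ large.
\qed

\begin{thebibliography}{00}

\bibitem{AW} M.~Aizenman and J.~Wehr, {\em Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. \textbf{130} (1990), 489--528.

\bibitem{Alexander} K.~S.~Alexander, {\em The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees}, Ann. Appl. Probab. \textbf{6} (1996), 466--494.

\bibitem{AB} F.~Avram and D.~Bertsimas, {\em On central limit theorems in geometrical probability}, Ann. Appl. Probab. \textbf{3} (1993), 1033--1046.

\bibitem{BH} H.~Br\"aker and T.~Hsing, {\em On the area and perimeter of a random convex hull in a bounded convex set}, Probab. Theory Related Fields \textbf{111} (1998), 517--550.

\bibitem{DHP} P.~Dario, M.~Harel and R.~Peled, {\em Quantitative disorder effects in low-dimensional spin systems}, Comm. Math. Phys. \textbf{405} (2024).

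\bibitem{DJ} G.~Das and D.~Joseph, {\em Which triangulations approximate the complete graph?}, Optimal Algorithms, Lecture Notes in Comput. Sci. \textbf{401}, Springer, 1989, 168--192.

\bibitem{DMS} R.~L.~Drysdale, S.~McElfresh and J.~S.~Snoeyink, {\em On exclusion regions for optimal triangulations}, Discrete Appl. Math. \textbf{109} (2001), 49--65.

\bibitem{Golin} M.~J.~Golin, {\em Limit theorems for minimum-weight triangulations, other Euclidean functionals, and probabilistic recurrence relations}, Proc. 7th ACM--SIAM Symposium on Discrete Algorithms, 1996, 252--260.

\bibitem{HH} P.~Hall and C.~C.~Heyde, {\em Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{KL} H.~Kesten and S.~Lee, {\em The central limit theorem for weighted minimal spanning trees on random points}, Ann. Appl. Probab. \textbf{6} (1996), 495--527.

\bibitem{LP} G.~Last and M.~Penrose, {\em Lectures on the Poisson Process}, Cambridge University Press, 2018.

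\bibitem{Mordant} G.~Mordant, {\em A central limit theorem for the random assignment problem}, arXiv:2608.05123.

\bibitem{MR} W.~Mulzer and G.~Rote, {\em Minimum-weight triangulation is NP-hard}, J. ACM \textbf{55} (2008), no.~2, Article 11.

\bibitem{PW} M.~D.~Penrose and A.~R.~Wade, {\em On the total length of the random minimal directed spanning tree}, Adv. in Appl. Probab. \textbf{38} (2006), 336--372.

\bibitem{PY} M.~D.~Penrose and J.~E.~Yukich, {\em Central limit theorems for some graphs in computational geometry}, Ann. Appl. Probab. \textbf{11} (2001), 1005--1041.

\bibitem{Steele82} J.~M.~Steele, {\em Optimal triangulation of random samples in the plane}, Ann. Probab. \textbf{10} (1982), 548--553.

\bibitem{Steele97} J.~M.~Steele, {\em Probability Theory and Combinatorial Optimization}, SIAM, 1997.

\bibitem{Yukich98} J.~E.~Yukich, {\em Probability Theory of Classical Euclidean Optimization Problems}, Lecture Notes in Math. \textbf{1675}, Springer, 1998.

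\bibitem{Yukich99} J.~E.~Yukich, {\em Asymptotics for the length of a minimal triangulation on a random sample}, Ann. Appl. Probab. \textbf{9} (1999), 27--45.

\end{thebibliography}
\end{document}
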